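\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}

\title[Maps from the pointwise to the weak topology]{On continuous maps from the pointwise topology to the weak topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_p(X)$ be the space of continuous real-valued functions on a Tychonoff space $X$ with the pointwise topology, and let $E_w$ be a normed space with its weak topology. These spaces were recently shown to be non-homeomorphic whenever $E$ is infinite-dimensional. We answer a more general question: \textit{Can $C_p(X)$ be a topological subspace of $E_w$, and can $E_w$ be a topological quotient of $C_p(X)$?} We prove that $C_p(X)$ embeds into some $E_w$ if and only if $X$ is a countable union of scattered compacta, and that an infinite-dimensional $E_w$ is never a quotient image of $C_p(X)$. Both facts follow from structure theorems for arbitrary continuous maps $C_p(X)\to E_w$. We also give an explicit topological property which holds in every $C_p(X)$ and fails in every infinite-dimensional $E_w$.
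\end{abstract}

\maketitle

For a Tychonoff space $X$, let $C_p(X)$ be the space of continuous real-valued functions on $X$ with the topology of pointwise convergence. For a normed space $E$, let $E_w$ be $E$ with its weak topology. If $E=C(K)$ with $K$ compact, we write $C_w(K)$ for $E_w$. How different are the topologies of $C_p(X)$ and $E_w$?

Krupski \cite{Kr} proved that $C_p(K)$ is not homeomorphic to $C_w([0,1]^\omega)$ when $K$ is a compact metrizable $C$-space. Further classes of compacta were treated by Krupski and Marciszewski \cite{KM1}. K\k{a}kol, Leiderman and Michalak \cite{KLM} showed that, for an infinite-dimensional Banach space $E$, a homeomorphism between $C_p(X)$ and $E_w$ would force $X$ to be $\sigma$-compact and $E$ to contain $\ell_1$. The homeomorphism problem was settled in 2026, by Kania and K\k{a}kol \cite{KK} for compact $X$ and then by Krupski and Marciszewski \cite{KM2} in general. The theorem of \cite{KM2} says that, for infinite $X$, the inverse of a continuous bijection $C_p(X)\to E_w$ is discontinuous at every point. Such bijections do exist, for instance from $C_p([0,1])$ onto $C_w([0,1])$, see \cite{KM2}.

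These theorems concern bijections. They do not decide whether $C_p([0,1])$ is homeomorphic to a \emph{subspace} of $C_w([0,1])$, or whether $C_w([0,1])$ is a \emph{retract} of some $C_p(X)$. (An argument in \cite[Section 5]{KM1} excludes embeddings of $C_p([0,1])$ into $C_w(L)$ for scattered $L$.) Nor do they name a topological property that tells the two spaces apart, as requested in \cite[Problem 1]{Kr}.

In this paper we study continuous maps $h:C_p(X)\to E_w$ with no assumption of linearity, injectivity or surjectivity. We prove the following.
\begin{itemize}
\item If $C_p(X)$ is separable, then $h$ factors continuously through the restriction to a countable subset of $X$ (Theorem \ref{factor}).
\item For arbitrary $X$, if $f$ is in the closure of $A\subseteq C_p(X)$, then $h(f)$ is the weak limit of a sequence from $h(A)$. Moreover, $h$ is locally bounded (Theorem \ref{game} and Corollary \ref{bounded}). This contains the theorem of \cite{KM2} for infinite-dimensional $E$, the only nontrivial case. It also shows that such an $E_w$ is not a quotient image of any $C_p(X)$ (Corollary \ref{quotient}).
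\item $C_p(X)$ embeds into some $E_w$ if and only if $X$ is a countable union of scattered compacta (Theorem \ref{embedding}). In particular, for a non-scattered compact $K$, the space $C_p(K)$ embeds into no Banach space with the weak topology.
\item One explicit property distinguishes all spaces $C_p(X)$ from all infinite-dimensional spaces $E_w$ (Theorem \ref{piercing}). This solves \cite[Problem 1]{Kr}.
\end{itemize}
The direction of the maps matters: for uncountable compact metrizable $K$, the space $C_w(K)$ both embeds into $C_p(K)$ and admits an open continuous map onto it (Corollary \ref{picture}).

The main new step is Lemma \ref{countable}, in which we average functionals along a Cantor scheme and use the convexity and weak* compactness of the dual ball. To pass to arbitrary $X$ we combine it with the finite-support technique of Marciszewski and Okunev (see \cite[Section 6.11]{vM} and \cite{O2}), which also underlies \cite{Kr,KM1,KK,KM2}. Theorem \ref{factor} is a counterpart of Arhangel'skii's factorization theorem for real-valued functions \cite{Ar}, and Theorem \ref{game} is phrased in terms of Gruenhage's convergence game \cite{Gr}.

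\bigskip

All topological spaces on which we consider functions are nonempty and Tychonoff, and all vector spaces are real. Unless stated otherwise, $E$ is a normed space and $E^*$ carries the weak* topology. We denote by $B$ the closed unit ball of $E^*$; it is compact and convex. All results on $C_p(X)$ below hold, with the same proofs, for its subspace $C_p^*(X)$ of bounded functions.

For $f\in C_p(X)$, let $\bar f:\beta X\to[-\infty,\infty]$ be its continuous extension to the \v{C}ech--Stone compactification. For a finite set $F\subseteq\beta X$ and $m\in\NN=\{1,2,\ldots\}$, put
$$O_X(F;\tfrac1m)=\{f\in C_p(X): |\bar f(x)|<\tfrac1m \text{ for all } x\in F\}.$$
Those sets for which $F\subseteq X$ form a base at $0$. A \emph{box over} a finite set $F\subseteq X$ is a set of the form $\{f\in C_p(X): f(x)\in I_x \text{ for all } x\in F\}$, where the $I_x$ are nonempty open intervals. Boxes are nonempty and form a base of $C_p(X)$.

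We use two classical facts about a compact space $K$. If $K$ is not scattered, it maps continuously onto $[0,1]$, see \cite{PS}. If $K$ is scattered, every Radon measure on $K$ is purely atomic \cite{Ru}, so the weak and pointwise topologies agree on bounded subsets of $C(K)$.

\begin{definition}\label{essential}
Let $h:C_p(X)\to E_w$ be continuous. A point $x\in X$ is \emph{essential} for $h$ if there are $\varphi\in B$, rationals $\alpha<\beta$, a box $W$ over a set not containing $x$, and nonempty open intervals $I_0,I_1$ such that, for all $f\in W$,
\begin{align*}
f(x)\in I_0&\ \Longrightarrow\ \alpha-1\leq\varphi(h(f))\leq\alpha,\\
f(x)\in I_1&\ \Longrightarrow\ \varphi(h(f))\geq\beta.
\end{align*}
The set of essential points is denoted by $S(h)$.
\end{definition}

Inessential coordinates can be deleted from a box.

\begin{lemma}\label{delete}
Let $h:C_p(X)\to E_w$ be continuous, let $\varphi\in E^*$, and let $J$ be a closed interval. If $\varphi\circ h$ maps the box $V=\{f:f(x)\in I_x\text{ for }x\in F\}$ into $J$, then it also maps $\{f:f(x)\in I_x\text{ for }x\in F\cap S(h)\}$ into $J$.
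\end{lemma}

\begin{proof}
We delete the points of $F\setminus S(h)$ one at a time. Let $x$ be such a point and let $V'$ be the box obtained from $V$ by dropping the condition at $x$. After scaling $\varphi$ and possibly changing its sign, it suffices to show that if $\varphi\in B$ and $\varphi\circ h\leq c$ on $V$, then $\varphi\circ h\leq c$ on $V'$.

Suppose that $\varphi(h(f_1))>\beta>c$ for some $f_1\in V'$ and a rational $\beta$. By continuity at $f_1$, there are a box $W_1\subseteq V'$ over a set not containing $x$ and a nonempty open interval $I_1$ such that $\varphi\circ h\geq\beta$ on $\{f\in W_1:f(x)\in I_1\}$. Pick $f_0\in W_1$ with $f_0(x)\in I_x$. Then $f_0\in V$, so there is a rational $\alpha<\beta$ with $\alpha-1<\varphi(h(f_0))<\alpha$. By continuity at $f_0$, there are a box $W\subseteq W_1$ over a set not containing $x$ and a nonempty open interval $I_0$ such that $\alpha-1\leq\varphi\circ h\leq\alpha$ on $\{f\in W:f(x)\in I_0\}$. Thus $x$ is essential, a contradiction.
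\end{proof}

\begin{lemma}\label{countable}
If $C_p(X)$ is separable and $h:C_p(X)\to E_w$ is continuous, then $S(h)$ is countable.
\end{lemma}

\begin{proof}
Let $D$ be a countable dense subset of $C_p(X)$. The map $j:X\to\RR^D$ given by $j(x)=(d(x))_{d\in D}$ is a continuous injection. Fix a compatible metric on $\RR^D$.

For each $x\in S(h)$, fix $\varphi_x,\alpha_x,\beta_x,W_x,I^x_0,I^x_1$ as in Definition \ref{essential}, and choose $g^x_0,g^x_1\in D\cap W_x$ with $g^x_i(x)\in I^x_i$ for $i=0,1$. Suppose that $S(h)$ is uncountable. Then $(\alpha_x,\beta_x,g^x_0,g^x_1)$ takes a constant value $(\alpha,\beta,g_0,g_1)$ on an uncountable set $P$. Removing countably many points from $P$, we may assume that $j(P)$ has no isolated points.

For a continuous $u:X\to[0,1]$ put $g_u=(1-u)g_0+ug_1$. Intervals are convex, so $g_u\in W_x$ for every $x\in P$. Hence, for all such $u$ and all $x\in P$,
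\begin{equation}\label{switch}
\begin{aligned}
u(x)=0&\ \Longrightarrow\ \alpha-1\leq\varphi_x(h(g_u))\leq\alpha,\\
u(x)=1&\ \Longrightarrow\ \varphi_x(h(g_u))\geq\beta.
\end{aligned}
\end{equation}

For finite $0$--$1$ sequences $s$, choose inductively points $x_s\in P$ and closed balls $Q_s\subseteq\RR^D$ of positive radius centered at $j(x_s)$, so that $Q_{s0}$ and $Q_{s1}$ are disjoint subsets of $Q_s$. Put
$$\psi_l=2^{-l}\sum_{|s|=l}\varphi_{x_s}\in B,$$
and let $\psi\in B$ be a cluster point of the sequence $(\psi_l)$. Taking $u=0$ in \eqref{switch}, we get $\psi(h(g_0))\leq\alpha$. Fix $\eta\in(0,1)$ so small that
$$\gamma=(1-\eta)\beta+\eta(\alpha-1)>\alpha.$$

Let $G\subseteq X$ be any finite set, and take $n$ with $2^{-n}|G|\leq\eta$. At most $|G|$ of the balls $Q_s$ with $|s|=n$ meet $j(G)$. Let $v:\RR^D\to[0,1]$ be a continuous function which vanishes on these balls and on $j(G)$, and equals $1$ on the remaining balls $Q_s$ with $|s|=n$. Put $u=v\circ j$. For every $l\geq n$, each of the numbers $u(x_s)$ with $|s|=l$ is $0$ or $1$, and the proportion of zeros among them is at most $\eta$. By \eqref{switch}, $\psi_l(h(g_u))\geq\gamma$ for all $l\geq n$, and so $\psi(h(g_u))\geq\gamma$.

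On the other hand, $g_u$ agrees with $g_0$ on $G$. Since $G$ was arbitrary, the continuity of $\psi\circ h$ gives $\psi(h(g_0))\geq\gamma>\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{factor}
Suppose that $C_p(X)$ is separable and $h:C_p(X)\to E_w$ is continuous. Then there are a countable set $S\subseteq X$ and a continuous map $g$ from the subspace $\{f{\upharpoonright}S:f\in C_p(X)\}$ of $\RR^S$ to $E_w$ such that $h(f)=g(f{\upharpoonright}S)$ for all $f$.
\end{theorem}

\begin{proof}
The set $S=S(h)$ is countable by Lemma \ref{countable}. Given $f\in C_p(X)$, $\varphi\in E^*$ and $\varepsilon>0$, there is a box containing $f$ on which $|\varphi\circ h-\varphi(h(f))|\leq\varepsilon$. By Lemma \ref{delete}, it can be taken over a subset of $S$. Hence $h(f)$ depends only on $f{\upharpoonright}S$, and the dependence is continuous.
\end{proof}

The theorem applies to all separable metrizable spaces $X$, since for them $C_p(X)$ has a countable network \cite{Ar}. It already settles the embedding problem for arbitrary $X$.

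\begin{theorem}\label{embedding}
For a space $X$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $C_p(X)$ is homeomorphic to a subspace of $E_w$ for some normed space $E$;
\item[(b)] there are a normed space $E$, a continuous map $h:C_p(X)\to E_w$ and $f\in C_p(X)$ such that the preimages of the weak neighborhoods of $h(f)$ form a base at $f$;
\item[(c)] $X$ is a countable union of scattered compact subspaces.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). After translations, $f=0$ and $h(0)=0$. We first show that $X$ is $\sigma$-compact; for embeddings this is a theorem of Okunev \cite{O1}. Consider the tuples $(x,\varphi_1,\ldots,\varphi_n)\in\beta X\times(nB)^n$ such that, for all $a\in C_p(X)$,
$$\max_{i\leq n}|\varphi_i(h(a))|<1\ \Longrightarrow\ |\bar a(x)|\leq1.$$
They form a closed set, so its projection $X_n\subseteq\beta X$ is compact. By (b), $X\subseteq\bigcup_nX_n$. If $x\in\beta X\setminus X$, then every neighborhood of $0$ in $C_p(X)$ contains a function $a$ with $\bar a(x)=2$, so $x\notin X_n$. Thus $X=\bigcup_nX_n$.

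Suppose that some $X_n$ is not scattered. A continuous surjection $X_n\to[0,1]$ extends to a continuous map $q:X\to[0,1]$, and $b\mapsto b\circ q$ embeds $C_p([0,1])$ into $C_p(X)$. So the map $h'(b)=h(b\circ q)$ on $C_p([0,1])$ also satisfies (b) at $0$. Let $S$ be the countable set given for $h'$ by Theorem \ref{factor}, and pick $t\in[0,1]\setminus S$. The preimage under $h'$ of any weak neighborhood of $0$ contains a box over a subset of $S$, and hence a function $b$ with $b(t)=1$. Thus no such preimage lies in $O_{[0,1]}(\{t\};1)$, a contradiction. This proves (c).

Finally, let $X=\bigcup_nK_n$ with each $K_n$ compact and scattered. The one-point compactification $L$ of the topological sum of the $K_n$ is scattered. Let $h(f)\in C(L)$ be equal to $2^{-n}\arctan f$ on the copy of $K_n$, and to $0$ at the added point. Then $h$ embeds $C_p(X)$ into a norm-bounded subset of $C_p(L)$, on which the weak and pointwise topologies agree. This proves (a).
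\end{proof}

\bigskip

Separability cannot be omitted from Theorem \ref{factor}: for an uncountable scattered compact $K$, the non-metrizable space $C_p(K)$ embeds into some $E_w$. We now prove a substitute which is valid for every $X$.

Fix a continuous map $h:C_p(X)\to E_w$ with $h(0)=0$. Say that a finite set $F\subseteq\beta X$ \emph{$m$-supports} $\varphi\in E^*$ if $|\varphi\circ h|\leq1$ on $O_X(F;\frac1m)$. For $k\geq0$ and $m\geq1$, put
$$Z_{k,m}=\{(x_1,\ldots,x_k,\varphi)\in(\beta X)^k\times mB:\{x_1,\ldots,x_k\}\ m\text{-supports }\varphi\}.$$
A tuple lies outside $Z_{k,m}$ exactly when some $a\in C_p(X)$ satisfies $|\varphi(h(a))|>1$ and $|\bar a(x_i)|<\frac1m$ for all $i$. This is an open condition, so $Z_{k,m}$ is compact, and so is its projection $C(k,m)\subseteq mB$. We have $C(k,m)\subseteq C(k+1,m)$, and the continuity of $h$ at $0$ gives
\begin{equation}\label{cover}
E^*=\bigcup_{k,m}C(k,m).
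\end{equation}

For a compact set $M\subseteq E^*$ and $a\in C_p(X)$, consider the compact set
$$M[a]=\{\varphi\in M:|\varphi(h(a))|\geq2\}.$$
We assign ordinal ranks to some compact subsets of $E^*$ by recursion. The empty set has rank $0$. A set $M$ has rank $\xi>0$ if it has no smaller rank and there is a neighborhood $U$ of $0$ in $C_p(X)$ such that $M[a]$ has rank less than $\xi$ for every $a\in U$. Call a compact set \emph{small} if it has a rank, and \emph{large} otherwise. Large sets are nonempty, and the definition gives:
\begin{itemize}
\item[(i)] if $M$ is small and nonempty, there is a neighborhood $U_M$ of $0$ such that, for all $a\in U_M$, the set $M[a]$ is small and has smaller rank than $M$;
\item[(ii)] if $M$ is large, every neighborhood of $0$ contains a function $a$ such that $M[a]$ is large.
\end{itemize}

\begin{lemma}\label{small}
Every set $C(k,m)$ is small.
\end{lemma}

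\begin{proof}
Fix $m$. The set $C(0,m)$ is small, because $C(0,m)[a]=\emptyset$ for every $a$. Suppose that $k\geq1$, that $C'=C(k-1,m)$ is small, and that $C(k,m)$ is large.

Consider the large sets $M\subseteq C(k,m)$ for which $M\cap C'$ is small; $C(k,m)$ is one of them. Choose such an $M$ for which $M\cap C'$ has the least rank. Then $M\cap C'=\emptyset$. Otherwise (ii) gives $a\in U_{M\cap C'}$ with $M[a]$ large, and by (i) the set $M[a]\cap C'=(M\cap C')[a]$ has smaller rank.

Let $T\subseteq\beta X$ consist of all the points $x_i$ occurring in tuples $(x_1,\ldots,x_k,\varphi)\in Z_{k,m}$ with $\varphi\in M$. It is compact, being a finite union of projections of a compact set. Every $\varphi\in M$ is $m$-supported by a finite subset of $T$.

We claim that $T\subseteq X$. Let $F$ be a set of at most $k$ points which $m$-supports some $\varphi\in M$, and suppose that $x\in F\setminus X$. Since $\varphi\notin C'$, there is $a\in O_X(F\setminus\{x\};\frac1m)$ with $|\varphi(h(a))|>1$. By continuity, there is a finite set $G\subseteq X$ such that $|\varphi(h(b))|>1$ whenever $b$ agrees with $a$ on $G$. Take a continuous $u:\beta X\to[0,1]$ equal to $1$ on $G$ and to $0$ on a neighborhood of $x$, and put $b=(u{\upharpoonright}X)\,a$. Then $|\bar b|\leq|\bar a|$ and $\bar b(x)=0$, so $b\in O_X(F;\frac1m)$. As $|\varphi(h(b))|>1$, this contradicts the choice of $F$, and the claim follows.

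Next we reduce to the separable case. Let $N\subseteq M$ be large. By (ii) and the claim, for each $n$ the open sets
$$\{(t_1,\ldots,t_n)\in T^n:|a(t_i)|<\tfrac1m\text{ for all }i\leq n\},\qquad\text{where $N[a]$ is large},$$
cover $T^n$. Taking a finite subcover for each $n$, we obtain a countable set $A_N\subseteq C_p(X)$ such that $N[a]$ is large for all $a\in A_N$, and
\begin{equation}\label{meet}
A_N\cap O_X(G;\tfrac1m)\neq\emptyset\quad\text{for every finite }G\subseteq T.
\end{equation}
Let $\mathcal N$ be the smallest family which contains $M$, and contains $N[a]$ whenever $N\in\mathcal N$ and $a\in A_N$. Both $\mathcal N$ and $A=\bigcup_{N\in\mathcal N}A_N$ are countable. Define $q:X\to\RR^A$ by $q(x)=(a(x))_{a\in A}$, and put $Y=q(X)$. Each $a\in A$ equals $\hat a\circ q$, where $\hat a\in C_p(Y)$ is a coordinate function. The map $h':C_p(Y)\to E_w$ given by $h'(b)=h(b\circ q)$ is continuous. Since $Y$ is separable and metrizable, $S(h')$ is countable by Lemma \ref{countable}. Choose finite sets $G_1\subseteq G_2\subseteq\ldots\subseteq T$ with
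$$S(h')\cap q(T)\subseteq\bigcup_nq(G_n).$$

Put $N_0=M$. Using \eqref{meet}, choose inductively $a_n\in A_{N_{n-1}}\cap O_X(G_n;\frac1m)$ and put $N_n=N_{n-1}[a_n]\in\mathcal N$. The sets $N_n$ are nonempty, compact and decreasing, so there is $\varphi\in\bigcap_nN_n$. It satisfies $|\varphi(h(a_n))|\geq2$ for all $n$.

Let $F\subseteq T$ be a finite set which $m$-supports $\varphi$. Then $|\varphi\circ h'|\leq1$ on $O_Y(q(F);\frac1m)$. By Lemma \ref{delete}, the same inequality holds on $O_Y(q(F)\cap S(h');\frac1m)$. This box contains $\hat a_n$ for all large $n$. For such $n$ we get $|\varphi(h(a_n))|=|\varphi(h'(\hat a_n))|\leq1$, a contradiction.
\end{proof}

\begin{theorem}\label{game}
Let $X$ be any space, let $h:C_p(X)\to E_w$ be continuous, and let $f\in C_p(X)$. To every finite (possibly empty) sequence $f_1,\ldots,f_{n-1}$ in $C_p(X)$ one can assign a neighborhood $U(f_1,\ldots,f_{n-1})$ of $f$ so that the following holds: if $f_n\in U(f_1,\ldots,f_{n-1})$ for all $n$, then $h(f_n)\to h(f)$ weakly.
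\end{theorem}

\begin{proof}
We may assume that $f=0$ and $h(0)=0$. Let $U(f_1,\ldots,f_{n-1})$ be the intersection of the neighborhoods $U_M$ from (i), taken over the finitely many small nonempty sets of the form
$$M=C(k,m)[f_{i_1}]\cdots[f_{i_r}],\qquad k,m\leq n,\quad r\geq0,\quad i_1<\dots<i_r<n.$$
(The empty intersection is $C_p(X)$.)

Suppose that $f_n\in U(f_1,\ldots,f_{n-1})$ for all $n$, but $h(f_n)$ does not tend weakly to $0$. Then some $\varphi\in E^*$ satisfies $|\varphi(h(f_n))|\geq2$ for infinitely many $n$. By \eqref{cover}, $\varphi\in C(k,m)$ for some $k,m$. Let $i_1<i_2<\ldots$ be indices $n$ as above, with $i_1\geq k,m$. All the sets $M_r=C(k,m)[f_{i_1}]\cdots[f_{i_r}]$ contain $\varphi$, and $M_0$ is small by Lemma \ref{small}. If $M_r$ is small, then $f_{i_{r+1}}\in U_{M_r}$, so $M_{r+1}$ is small and has smaller rank. This produces an infinite decreasing sequence of ordinals, which is impossible.
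\end{proof}

\begin{corollary}\label{bounded}
Let $h:C_p(X)\to E_w$ be continuous.
\begin{itemize}
\item[(a)] If $f\in\overline{A_n}$ for all $n$, where $A_n\subseteq C_p(X)$, then there are $f_n\in A_n$ such that $h(f_n)\to h(f)$ weakly.
\item[(b)] Every $f\in C_p(X)$ has a neighborhood whose image under $h$ is norm-bounded.
\item[(c)] If $h$ is a quotient map onto a subspace $Z$ of $E_w$, then $Z$ is sequential.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), choose inductively $f_n\in A_n\cap U(f_1,\ldots,f_{n-1})$. If (b) fails at $f$, then (a) applies to $A_n=\{g:\|h(g)\|>n\}$ and gives an unbounded weakly convergent sequence, which is impossible. For (c), let $C\subseteq Z$ be sequentially closed in $Z$. By (a), the set $h^{-1}(C)$ is closed, and hence so is $C$.
\end{proof}

If $E$ is infinite-dimensional, all nonempty weakly open sets are unbounded. So by (b), every $f$ has a neighborhood whose image has empty interior in $E_w$. In particular, the inverse of a continuous bijection $C_p(X)\to E_w$ has no point of continuity, which is the theorem of \cite{KK,KM2}. Quotient maps are excluded as well, even beyond normed spaces.

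\begin{corollary}\label{quotient}
Let $E$ be a Hausdorff locally convex space whose topology differs from its weak topology, for example an infinite-dimensional normed space. Then there is no quotient map from any $C_p(X)$ onto $E_w$. In particular, $E_w$ is not homeomorphic to a retract, a topological factor, or an open or closed continuous image of $C_p(X)$.
\end{corollary}

\begin{proof}
Some continuous seminorm on $E$ has a kernel of infinite codimension. Hence there is a continuous linear surjection $\pi$ of $E$ onto an infinite-dimensional normed space $H$. Choose linearly independent $\varphi_n\in H^*$ with $\|\varphi_n\|\to0$, and put $s(y)=\sup_n|\varphi_n(y)|$. On bounded sets $s$ is a uniform limit of weakly continuous functions, so $s$ is weakly sequentially continuous.

Suppose that $h:C_p(X)\to E_w$ is a quotient map. By Corollary \ref{bounded}(a) applied to $\pi\circ h$, the function $s\circ\pi\circ h$ is continuous. So $s\circ\pi$ is weakly continuous, and therefore bounded on a linear subspace of finite codimension in $E$. All the functionals $\varphi_n\circ\pi$ vanish on that subspace, contrary to their linear independence.
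\end{proof}

Unlike the arguments of \cite{KK,KM2}, ours also apply to bounded sets.

\begin{corollary}\label{ball}
Let $L$ be compact. The closed unit ball of $C(L)$, with the weak topology, is a quotient image of some $C_p(X)$ if and only if $L$ is scattered.
\end{corollary}

\begin{proof}
If $L$ is scattered, the ball carries the pointwise topology, and truncation retracts $C_p(L)$ onto it. Otherwise $C(L)$ contains an isometric copy of $C([0,1])$, and hence of $\ell_1$. The unit sphere of this copy of $\ell_1$ is weakly sequentially closed by Schur's theorem, but has $0$ in its weak closure. So the ball is not sequential, and Corollary \ref{bounded}(c) applies.
\end{proof}

\bigskip

We turn to a distinguishing property which makes no reference to linear structure or to maps into other spaces.

\begin{definition}
A space $Z$ has the \emph{piercing property} at $z\in Z$ if the family of all neighborhoods of $z$ can be written as $\bigcup_{k\in\NN}\UU_k$ so that the following holds: for every $k$ and every open set $V$ with $z\in\overline V$, some subset of $V$ with at most $k$ elements meets every member of $\UU_k$.
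\end{definition}

The second half of the next proof applies the Baire theorem to the norm of $E^*$, an idea taken from \cite{KK}.

\begin{theorem}\label{piercing}
Every space $C_p(X)$ has the piercing property at every point. If $E$ is an infinite-dimensional normed space, then $E_w$ has it at no point.
\end{theorem}

\begin{proof}
By homogeneity it is enough to consider the point $0$. In $C_p(X)$, let $\UU_k$ consist of the neighborhoods of $0$ which contain $O_X(F;\frac1k)$ for some $F\subseteq X$ with $|F|<k$. Let $V$ be open with $0\in\overline V$. Put $F_0=\emptyset$. For $i=1,\ldots,k$, choose $g_i\in V\cap O_X(F_{i-1};\frac1k)$ and a finite set $F_i\supseteq F_{i-1}$ such that every function agreeing with $g_i$ on $F_i$ belongs to $V$. For $x\in F_k$, take continuous functions $u_x:X\to[0,1]$ with $u_x(x)=1$ and with the sets $\{u_x>0\}$ pairwise disjoint. Then
$$f_i=\sum_{x\in F_i}g_i(x)u_x\in V\qquad\text{and}\qquad\{|f_i|\geq\tfrac1k\}\subseteq\bigcup_{x\in F_i\setminus F_{i-1}}\{u_x>0\}.$$
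So the $k$ sets $\{|f_i|\geq\frac1k\}$ are pairwise disjoint, and a set $F$ with $|F|<k$ misses one of them. Thus $\{f_1,\ldots,f_k\}$ meets every member of $\UU_k$.

Now suppose that families $\UU_k$ witness the piercing property of $E_w$ at $0$. Let $\Gamma_k$ be the set of those $\varphi\in E^*$ for which $\{e:|\varphi(e)|<1\}\in\UU_k$. By the Baire theorem, some $\Gamma_k$ is norm dense in an open ball $\Omega\subseteq E^*$, of radius $r$ say. The set $V=\{e:\|e\|>4^k/r\}$ is weakly open and has $0$ in its weak closure. So there are $e_1,\ldots,e_k\in V$ such that $\{e_1,\ldots,e_k\}$ meets every member of $\UU_k$.

If $\|e\|\geq4/\rho$, then any open ball of radius $\rho$ in $E^*$ contains an open ball of radius $\rho/4$ on which $|\varphi(e)|\geq1$. Indeed, move the center by a functional of norm $\rho/2$ which increases the absolute value at $e$ by $\rho\|e\|/2$. Applying this $k$ times, we find an open ball inside $\Omega$ on which $|\varphi(e_i)|\geq1$ for all $i\leq k$. This ball contains a member of $\Gamma_k$, a contradiction.
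\end{proof}

\bigskip

Finally, we show that Corollary \ref{quotient} fails when the roles of the two topologies are exchanged.

\begin{proposition}\label{open}
For every compact space $K$, the formula
$$p(z,x_1,x_2,y_1,y_2)=z+x_1y_1+x_2y_2$$
defines an open continuous surjection $p:C_w(K)^5\to C_p(K)$.
\end{proposition}

\begin{proof}
Only openness needs proof. Let $W\subseteq C_w(K)^5$ be a basic open set. There is a finite-dimensional space $\MM$ of Radon measures on $K$ such that $W+N^5=W$, where $N=\{f\in C(K):\mu(f)=0\text{ for all }\mu\in\MM\}$. Let $\MM_0$ be the subspace of finitely supported members of $\MM$. The union $F$ of their supports is finite.

For any finite $H\subseteq K$, some finite $G\subseteq K\setminus H$ meets the support of every $\mu\in\MM\setminus\MM_0$. To see this, choose $G$ minimizing the dimension of the space of those $\mu\in\MM$ whose support misses $G$. If this space contained a measure with infinite support, adding a point of that support to $G$ would lower the dimension. Using this four times, we find open sets $U_1,\ldots,U_4$ with pairwise disjoint closures missing $F$, each of which meets the support of every $\mu\in\MM\setminus\MM_0$. The continuous functions vanishing outside $U_j$ separate the points of $\MM/\MM_0$, so they induce all linear functionals on it. Therefore, for each $j$,
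\begin{equation}\label{correct}
\text{any $f\in C(K)$ vanishing on $F$ can be changed inside $U_j$ to a member of $N$.}
\end{equation}

Let $w=(z,x_1,x_2,y_1,y_2)\in W$. Adding a small constant $c$ to $x_1$ and subtracting $cy_1$ from $z$ does not change $p(w)$, so we may assume that $x_1$ has no zero in $F$. Take $\delta>0$ such that changing $z$ by less than $\delta$ in norm keeps $w$ in $W$. We show that $p(W)$ contains every $f$ with $|f-p(w)|<\delta$ on $F$. After such a change of $z$, we may assume that $f=p(w)$ on $F$.

Choose $g_1\in C(K)$ equal to $x_1$ on $F$, to $0$ on $\overline{U_3}$, and to $1$ on $\overline{U_2}\cup\overline{U_4}$. By \eqref{correct}, change it inside $U_1$ so that $g_1-x_1\in N$. The zero set of $g_1$ misses $F\cup\overline{U_2}\cup\overline{U_4}$. Choose $g_2\in C(K)$ equal to $x_2$ on $F$, to $0$ on $\overline{U_4}$, and to $1$ on the zero set of $g_1$. Change it inside $U_2$ so that $g_2-x_2\in N$. Then $g_1^2+g_2^2>0$ everywhere. The functions
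$$d=f-z-g_1y_1-g_2y_2,\qquad v_i=\frac{d\,g_i}{g_1^2+g_2^2}\quad(i=1,2)$$
vanish on $F$, and $g_1v_1+g_2v_2=d$. Change $v_1$ inside $U_3$ and $v_2$ inside $U_4$ so that both belong to $N$. The last equality is preserved, since $g_1=0$ on $U_3$ and $g_2=0$ on $U_4$. Now $(z,g_1,g_2,y_1+v_1,y_2+v_2)$ belongs to $W$, and $p$ maps it to $f$.
\end{proof}

\begin{corollary}\label{picture}
Let $K$ be an uncountable compact metrizable space. Then $C_w(K)$ embeds into $C_p(K)$, and there is an open continuous surjection of $C_w(K)$ onto $C_p(K)$. On the other hand, $C_p(K)$ does not embed into $C_w(K)$, and there is no quotient map of $C_p(K)$ onto $C_w(K)$.
\end{corollary}

\begin{proof}
The first assertion is known, cf.\ \cite{KKS}. The dual ball $B$ of $C(K)$ is a Peano continuum, hence a continuous image of $[0,1]$ and so of $K$. Thus $C_w(K)$ embeds into $C_p(B)$, which embeds into $C_p(K)$. By Miljutin's theorem \cite[4.4.8]{AK}, the spaces $C(L)$ with $L$ uncountable, compact and metrizable are all isomorphic. So $C_w(K)^5$ is homeomorphic to $C_w(K)$, and the second assertion follows from Proposition \ref{open}. The last two follow from Theorem \ref{embedding} and Corollary \ref{quotient}.
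\end{proof}

\section*{Open questions}

Theorem \ref{game} holds for every $X$, but it does not provide a factorization. By Theorem \ref{factor}, the next question has a positive answer when $C_p(X)$ is separable, and $L$ can then be taken to be a convergent sequence.

\begin{question}
Does every continuous map $C_p(X)\to E_w$ factor continuously through a subspace of $C_p(L)$ for some scattered compact space $L$?
\end{question}

Corollary \ref{ball} answers the following question for $E=C(L)$. Its proof shows that, in general, $E$ cannot contain $\ell_1$.

\begin{question}
For which Banach spaces $E$ is the closed unit ball of $E$, with the weak topology, a quotient image of some $C_p(X)$?
\end{question}

\end{document}
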